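\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[a4paper]{geometry}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\cA{{\mathcal A}}
\def\cI{{\mathcal I}}
\def\sT{\mathrm{T}^\ast}
\def\rT{\mathrm{T}}
\def\d{\mathrm{d}}
\def\dc{\d^{c}}
\def\del{\partial}
\def\dbar{\bar\partial}
\def\eps{\varepsilon}
\def\hnu{\tilde\nu}
\def\cnu{\bar\nu}
\def\prg#1{\langle #1\rangle}
\def\hook{\mathbin{\lrcorner}}
\DeclareMathOperator{\re}{re}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\supp}{supp}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{extension-theorem}[theorem]{Extension Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

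\begin{document}

\title{Holomorphic Extensions of Morse Functions\\ to Cotangent Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Morse functions and Lefschetz fibrations share the same quadratic local model,
so one expects the complexification of a Morse function on $M$ to be a Lefschetz
fibration on $\sT M$. Taken literally this fails: on a thin tube about $M$, parts
of the fibers are missing \cite[Remark 1.3]{Jo}. E.~Giroux \cite{Gi} showed that
the expectation is correct in the symplectic category. Given a Morse function
$\varphi$ and a Morse--Smale gradient $\nu$ which is \emph{adapted}, meaning
Euclidean in Morse charts, he extends $\varphi$ to a symplectic Lefschetz
fibration on $\sT M$ with imaginary part $\prg{p,\nu(q)}$, and he predicts that
any Morse--Smale gradient will do. We first confirm this prediction, together
with its converse. We then prove our main result, which says that $\varphi$ also
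has an extension that is \emph{holomorphic}, for an integrable complex structure
whose K\"ahler form is the canonical symplectic form.

\begin{extension-theorem}[for arbitrary gradients] \label{t:sympl}
Let $M$ be a closed manifold, $\varphi\colon M\to\R$ a Morse function with
critical set $\Gamma$, and $\nu$ any vector field on $M$. Set
$g(p,q):=\prg{p,\nu(q)}$. The following are equivalent:
\begin{itemize}
\item[a)] $\nu$ is the gradient of $\varphi$ for some Riemannian metric, and it
satisfies the Morse--Smale condition;
\item[b)] $\varphi$ extends to a symplectic Lefschetz fibration
$h=f+ig\colon\sT M\to\C$ with $f$ $1$--homogeneous near infinity.
\end{itemize}
In that case $h$ has critical set $\Gamma$ and can be chosen real, and the
functions $f$ as in b) with a given germ along $\Gamma$ form a convex set.
\end{extension-theorem}

\begin{extension-theorem}[holomorphic version] \label{t:holo}
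Let $M$ be a closed Riemannian manifold and $\varphi\colon M\to\R$ a Morse
function. There exist a Stein complex structure on $\sT M$, an open ellipse
$D\subset\C$ and a holomorphic map $h\colon\sT M\to D$ such that:
\begin{itemize}
\item the canonical symplectic form is the K\"ahler form of a complete metric,
which induces the given metric on $M$;
\item $h$ is a real Stein Lefschetz fibration extending $\varphi$, and its
critical points are exactly those of $\varphi$;
\item $\im h(p,q)=\prg{p,\nabla\varphi(q)}+O(|p|^3)$ along $M$.
\end{itemize}
\end{extension-theorem}

The terms used in these statements have the following meaning:
\begin{itemize}
\item $M$ is connected, of dimension $n\ge1$, and is identified with the
zero-section;
\item $f$ is $1$--homogeneous near infinity if $f(tp,q)=tf(p,q)$ for all $t\ge1$
and all sufficiently large $|p|$;
\item $h$ is real if $h\circ\iota=\bar h$, where $\iota(p,q):=(-p,q)$; in the
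Stein case we also require $\iota$ to be antiholomorphic;
\item symplectic and Stein Lefschetz fibrations are defined in Definition
\ref{d:lf}.
\end{itemize}

Symplectically, an ellipse is as good a base as the plane, since the two are
diffeomorphic. Holomorphically they differ, and one would like to have $D=\C$ in
Theorem \ref{t:holo}. This turns out to be impossible in general.

\begin{theorem}[the base cannot be the plane] \label{t:plane}
Let $M$ be a closed oriented surface of genus at least $2$, and let $\varphi$ be
a Morse function with one minimum, one maximum, and all its saddles on the same
level. Then $\varphi$ does not extend to a real Stein Lefschetz fibration
$\sT M\to\C$ with the same critical points as $\varphi$.
\end{theorem}

The proof of Theorem \ref{t:holo} starts with the complexification $h_0$ of
$\varphi$ on a thin tube $X$. What prevents $h_0$ from being a fibration over the
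real axis is a finite set of points where its fibers are tangent to $\del X$. We
push the values of these tangencies out of a fixed interval containing
$\varphi(M)$, by adding holomorphic functions which peak along isotropic disks in
$\del X$. The part of $X$ lying over a thin ellipse about this interval is then a
Lefschetz fibration, and we show that it is still a copy of $\sT M$. The
mechanism is already visible in dimension one.

\begin{example}[a pole behind the boundary]
On the half-plane $\{\re\psi\ge0\}$, consider $h_\sigma(\psi)=-\psi+\sigma/(\eta+
\psi)$ with $\eta>0$ and $\sigma\ge0$. Its only real boundary value is
$h_\sigma(0)=\sigma/\eta$, and its critical points $-\eta\pm i\sqrt\sigma$ lie
outside the half-plane. Taking $\sigma=A\eta$ with $\eta$ small, we move the real
boundary value by any given amount $A$, while hardly changing the function away
from $\psi=0$.
\end{example}

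We do not treat manifolds with boundary, which \cite{Gi} does in the adapted
case. Nor do we claim that the fibrations of Theorems \ref{t:sympl} and
\ref{t:holo} are homotopic to each other.

\subsection*{Credits and methods}

The closest work is \cite{Gi}. We take from it the fibration criterion
(Proposition \ref{p:crit}), the observation that the Morse--Smale condition is
necessary, and above all the idea of completing the fibers by rearranging
critical values on the boundary of a tube. There the rearrangement uses cut-off
functions, which are not available to us in Theorem \ref{t:holo}.

Symplectic models of the complexification were built earlier by J.~Johns
\cite{Jo} and S.~Lee \cite{Le}, and Breen, Roy and Wang \cite{BRW} construct
Weinstein Lefschetz fibrations adapted to regular Lagrangian submanifolds. On the
holomorphic side, Giroux and Pardon \cite{GP} put Lefschetz fibrations on all
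Stein domains, up to deformation, but the critical points are not prescribed.
Fukaya, Seidel and Smith \cite{FSS} (see also \cite{BC}) realize $M$ as the real
locus of an algebraic Lefschetz fibration, whose total space is in general not
$\sT M$ and which may have further critical points.

Several of our tools have a history of their own. Lemmas \ref{l:bounded} and
\ref{l:escape} follow ideas of Ma\~n\'e \cite{Ma} and Lewowicz \cite{Lw}; for
escape functions of Morse--Smale gradients, see also Dang and Rivi\`ere
\cite{DR}. The recognition of gradients used in Theorem \ref{t:sympl} is a case
of a result of Brooks and Maas \cite{BM}. Peak functions along complex-tangential
submanifolds are due to Hakim--Sibony \cite{HS} and Chaumat--Chollet \cite{CC}.
The variation of harmonic modules used for Theorem \ref{t:plane} goes back to
Browder and Yamaguchi \cite{BY}. We include proofs of the versions that we need.

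\section{Lefschetz fibrations, symplectic and Stein}

On $\sT M$ we use $\lambda=-\sum p_j\,\d q_j$ and $\omega=\d\lambda=\sum\d q_j
\wedge\d p_j$, so that the coordinates $q_j+ip_j$ are positively oriented. (With
the opposite sign for $\lambda$, replace $h$ by $\bar h$.) The Liouville field is
$Z=\sum p_j\del_{p_j}$. The Hamiltonian field of a function $g$ is the field
whose contraction with $\omega$ is $\d g$. On a complex manifold,
$\dc\phi:=-\d\phi\circ J$, so $2\del\phi=\d\phi+i\dc\phi$.

\begin{definition}[Lefschetz fibrations] \label{d:lf}
Let $D\subset\C$ be open and convex. Following \cite{Gi}, a map $h\colon\sT M\to
D$ with fibers $F_w$ is a \emph{symplectic Lefschetz fibration} if:
\begin{itemize}
\item[1)] near each critical point there are complex coordinates in which $h=h(0)
+\sum z_j^2$ and $\omega$ is a positive $(1,1)$--form at $0$;
\item[2)] at the other points $\Ker\d h$ is symplectic, and its symplectic
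orthogonal is a complete connection: horizontal lifts of compact paths do not
escape to infinity;
\item[3)] $\sT M$ is exhausted by Liouville domains $W_j$ such that each $F_w$
meets $\del W_j$ transversely in a positive contact submanifold for all large
$j$, and the Liouville flow of $\lambda|_{F_w}$ does not escape to infinity in
finite time.
\end{itemize}
It is a \emph{Stein Lefschetz fibration} if moreover:
\begin{itemize}
\item[4)] $h$ is holomorphic for a complex structure which admits an exhausting
strictly plurisubharmonic function $\phi$ such that $\dc\phi-\lambda$ is the
differential of a compactly supported function, and such that the critical points
of $\phi|_{F_w}$ stay in a compact set when $w$ stays in a compact subset of $D$.
\end{itemize}
\end{definition}

In the coordinates of axiom 1, with $h=f+ig$, the Cauchy--Riemann equations show
that
\begin{equation} \label{e:CR}
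\text{the Hamiltonian field of $g$ equals }\nabla f+O(|z|^2),
\end{equation}
the gradient being taken for the constant metric $\omega_0(\cdot,i\cdot)$.

By a \emph{slow cut-off} we mean a function $\chi\colon[0,\infty)\to[0,1]$, equal
to $1$ near $0$ and supported in $[0,\eps]$, with $|s\chi'(s)|+|s^2\chi''(s)|\le
\eps$. These exist for every $\eps>0$: take a slowly varying function of $\log
s$. We shall also use four standard facts.
\begin{itemize}
\item[(A)] A smooth function on a totally real submanifold $\Lambda$ has a smooth
extension which is \emph{almost holomorphic}, meaning that its $\dbar$ vanishes
to infinite order along $\Lambda$ \cite{HW}.
\item[(B)] On a compact strictly pseudoconvex domain $X$ with smooth boundary in
a Stein manifold, the equation $\dbar u=\beta$, for $\beta$ a $\dbar$--closed
$(0,1)$--form, is solved by a linear operator which is continuous in the
$C^\infty(X)$ topology (Kohn; see \cite{FK}).
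\item[(C)] If $(W_s,\lambda_s)$, $s\in[0,1]$, is a smooth family of Liouville
domains, there is a diffeomorphism $\Psi$ between the completions such that
$\Psi^*\lambda_1-\lambda_0$ is the differential of a compactly supported function
\cite[\S11.2]{CE}. If the family carries an involution reversing each
$\lambda_s$, the vector fields of the Gray--Moser argument can be chosen
invariant, and $\Psi$ is equivariant.
\item[(D)] If $\varphi_t$ is a smooth path of Morse functions on $M$ with fixed
critical points and fixed values at these points, then $\varphi_1\circ\vartheta=
\varphi_0$ for some diffeomorphism $\vartheta$. (Integrate a solution $Y_t$ of
$Y_t\cdot\varphi_t=-\dot\varphi_t$.)
\end{itemize}

\section{Escape functions and arbitrary gradients}

Given a vector field $\nu$ on $M$, let $\hnu$ be the Hamiltonian field of
$g=\prg{p,\nu(q)}$. Its flow $\Phi_t$ is the cotangent lift of the flow of $\nu$.
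We write $|x|$ for the norm of a covector $x=(p,q)$.

\begin{lemma}[bounded orbits] \label{l:bounded}
Let $\nu$ be a gradient of $\varphi$. If $\nu$ is Morse--Smale, no nonzero
covector has a bounded orbit under $\Phi_t$. Otherwise, there is a nonzero
covector $x$ with $|\Phi_tx|\to0$ as $t\to\pm\infty$.
\end{lemma}

\begin{proof}
Let $x\in\sT_qM$, and let $E^-$ and $E^+$ be the stable and unstable manifolds of
$\nu$ passing through $q$. The flow preserves the pairing of covectors with
vectors, and it takes the vectors of $\rT_qE^-$ to $0$ as $t\to+\infty$. So if
the forward orbit of $x$ is bounded, $x$ annihilates $\rT_qE^-$. Conversely, if
$x$ annihilates $\rT_qE^-$ then $|\Phi_tx|\to0$ as $t\to+\infty$, because
$\Phi_t$ acts linearly on the conormal bundle of $E^-$ and contracts its fiber
over the critical point. The same holds for $E^+$ in backward time. Finally, a
nonzero covector annihilates both tangent spaces exactly when they are not
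transverse.
\end{proof}

\begin{lemma}[escape function] \label{l:escape}
Let $\nu$ be a Morse--Smale gradient. There is a smooth $\iota$--invariant
function $\ell$ on $\sT M$, vanishing on $M$ and $1$--homogeneous near infinity,
such that $\hnu\cdot\ell\ge c\min(|p|,|p|^2)$ for some $c>0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:bounded} and compactness of the unit sphere bundle, there is an
$N$ such that every $x$ satisfies $|\Phi_tx|\ge2|x|$ for some $|t|\le N$.
Iterating, $|\Phi_{t_0}x|\ge2^k|x|$ for some $|t_0|\le kN$. Hence $|\Phi_tx|\ge
c_12^k|x|$ whenever $|t-t_0|\le1$, with $c_1>0$ independent of $x$ and $k$.

Take a smooth increasing function $\gamma$ with $\gamma(s)=s^2$ near $0$ and
$\gamma(s)=s$ for $s\ge1$. It satisfies $\gamma(as)\ge c_2a\gamma(s)$ for all
$a\ge1$ and some $c_2>0$. With $T:=kN+1$, set
\[ \ell(x):=\int_0^T\Bigl(1-\frac tT\Bigr)
   \bigl(\gamma(|\Phi_tx|)-\gamma(|\Phi_{-t}x|)\bigr)\,\d t. \]
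For $k$ large, an integration by parts gives
\[ (\hnu\cdot\ell)(x)=\frac1T\int_{-T}^T\gamma(|\Phi_tx|)\,\d t-2\gamma(|x|)
   \ge\Bigl(\frac{c_1c_22^{k+1}}{kN+1}-2\Bigr)\gamma(|x|)\ge\gamma(|x|). \]
The other properties are clear from the formula.
\end{proof}

\begin{proposition}[fibration criterion, after \cite{Gi}] \label{p:crit}
Let $f\colon\sT M\to\R$ be $1$--homogeneous near infinity. If $h=f+ig$ has the
local form of axiom 1 at each point of $\Gamma$, and if $\hnu\cdot f>0$
elsewhere, then $h$ is a symplectic Lefschetz fibration over $\C$.
\end{proposition}

\begin{proof}
The condition $\hnu\cdot f\ne0$ says precisely that $h$ is a submersion with
symplectic kernel. Let $H_w$ be the horizontal lift of the constant vector
$w\in\C$. Near infinity the function $H_w\cdot|p|$ is invariant under dilations,
so it is bounded by $C|w|$. Hence the connection is complete. Near infinity we
also have $Z\cdot h=h$, so the Liouville field of $F_w$, which is the vertical
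component of $Z$, equals $Z-H_w$. The derivative of $|p|$ along it is
$|p|+O(|w|)$. This is positive for large $|p|$ and grows linearly, which gives
axiom 3 with $W_j=\{|p|\le j\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sympl}]
Assume a), and let $m$ be a metric with $\nu=\nabla\varphi$. Let $\chi_0$ be
compactly supported and equal to $1$ on $[0,1]$, and put
\[ f_1:=\chi_0(|p|/L)\,\varphi(q)+\ell. \]
The function $\hnu\cdot\chi_0(|p|/L)$ is bounded independently of $L$ and is
supported in $\{|p|\ge L\}$, where $\hnu\cdot\ell\ge cL$. So for $L$ large,
$\hnu\cdot f_1>0$ off $\Gamma$. Near $M$ we have $\hnu\cdot f_1\ge|\nu|^2+c|p|^2$.

Near $a\in\Gamma$, choose Morse coordinates $x$, with $\varphi=\varphi(a)+\sum
\pm x_j^2$. Let $y_j$ be the components of the tangent vector dual to $p$ for
$m$, and set $z:=x+iy$. Then $g=\d\varphi(y)=2\sum\pm x_jy_j$ is exactly the
imaginary part of $h_a:=\varphi(a)+\sum\pm z_j^2$. At the point $a$, the form
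$\omega=\sum m_{jk}\,\d x_j\wedge\d y_k$ is positive of type $(1,1)$. So $h_a$
satisfies axiom 1, and by \eqref{e:CR} its real part $f_a$ satisfies $\hnu\cdot
f_a\ge c'|z|^2$, as does $f_1$. Near each $a$, replace $f_1$ by
\[ f:=f_1+\chi(|z|)\,(f_a-f_1), \]
with $\chi$ a slow cut-off. Since $f_a-f_1=O(|z|^2)$ and $\hnu=O(|z|)$, the term
of $\hnu\cdot f$ involving $\chi'$ is $O(\eps|z|^2)$. Thus $\hnu\cdot f>0$ off
$\Gamma$ for $\eps$ small. The function $f$ is $\iota$--invariant and extends
$\varphi$, so Proposition \ref{p:crit} gives b) with $h$ real.

Now assume b). By axiom 1, the critical points of $h$ are isolated and coincide
with the zeros of $\d g$. The latter set is invariant under dilations, so it is
the zero-set of $\nu$ in $M$. At its points $\d\varphi=0$, and elsewhere
$\hnu\cdot f\ne0$ by axiom 2. Hence it equals $\Gamma$. By \eqref{e:CR} and
connectedness, $\hnu\cdot f>0$ off $\Gamma$. With Proposition \ref{p:crit}, this
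also proves the convexity assertion.

Metrics $m$ with $m(\nu,\cdot)=\d\varphi$ can be glued by partitions of unity,
and they exist near every point where $\nu\cdot\varphi>0$. Near $a\in\Gamma$,
restricting \eqref{e:CR} to $M$ yields a metric $m$ with $\d\varphi=m(\nu,\cdot)+
O(|q|^2)$. In particular the components $\nu_j$ of $\nu$ are local coordinates,
and we can write $\del_i\varphi-\sum m_{ij}\nu_j=\sum r_{ijk}\nu_j\nu_k$ with
smooth coefficients $r_{ijk}=r_{ikj}$. The tensor
\[ m_{ij}+\sum_k(r_{ijk}+r_{jik}-r_{kij})\,\nu_k \]
is then a metric near $a$ for which $\nu=\nabla\varphi$. So $\nu$ is a gradient.

Finally, let $f_\infty$ be the homogeneous function on $\sT M-M$ which agrees
with $f$ near infinity. It increases strictly along every orbit of $\hnu$, and it
tends to $0$ with $|p|$. So no such orbit tends to $M$ at both ends, and $\nu$ is
Morse--Smale by Lemma \ref{l:bounded}.
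\end{proof}

\section{Tangencies of a complexified Morse function} \label{s:tube}

This section and the next three prove Theorem \ref{t:holo}. Give $M$ a real
analytic structure and approximate $\varphi$ by an analytic function with the
same $1$--jets along $\Gamma$. By (D), we may assume that $\varphi$ itself is
analytic. Near each $a\in\Gamma$, choose analytic coordinates in which
\[ \varphi=\varphi(a)+\sum c_jq_j^2,\qquad
   \text{the $c_j$ being nonzero and pairwise distinct.} \]
By Smale's theorem \cite{Sm}, there is a metric, Euclidean in these coordinates
near $\Gamma$, for which $\nu=\nabla\varphi$ is Morse--Smale. We work with this
auxiliary metric. The metric prescribed in the theorem enters only in Section
\ref{s:end}.

Let $M_\C$ be a complexification of $M$ and $h_0=f_0+ig_0$ the holomorphic
extension of $\varphi$. Identify a neighborhood of $M$ in $\sT M\cong\rT M$ with
one in $M_\C$ by $(p,q)\mapsto\exp_q(Jp)$, using a conjugation-invariant metric
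on $M_\C$ which is Euclidean near $\Gamma$. Then $\iota$ is the conjugation, and
$z=q+ip$ are holomorphic coordinates near $\Gamma$. For $r>0$ small, set
\[ \rho:=|p|^2-r^2,\qquad X:=\{\rho\le0\},\qquad S:=\del X. \]
The function $\rho$ is strictly plurisubharmonic, and $X$ is a strictly
pseudoconvex domain in a slightly larger tube, which is Stein. From now on,
$\prg{\cdot,\cdot}$ applied to two tangent vectors denotes the Levi form of
$\rho$, taken complex linear in the first variable. Thus $\d\dc\rho(v',v)=4\im
\prg{v,v'}$. Off $M$ we put $\xi:=\Ker\del\rho$, and on $S$ we put
$\alpha:=\dc\rho|_S$.

Let $\cA$ be the space of real functions (that is, $h\circ\iota=\bar h$) which
are smooth on $X$ and holomorphic inside. For $h=f+ig\in\cA$, define a section
$V$ of $\xi$ by
\[ \d h(v)=\prg{v,V}\quad\text{for all $v\in\xi$.} \]
Then $V$ is $\iota$--invariant, $V\cdot f=|V|^2$ and $V\cdot g=0$. Moreover,
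\begin{equation} \label{e:V}
V\hook\d\dc\rho=4\,\d g\quad\text{on $\xi$.}
\end{equation}
A \emph{tangency} of $h$ is a zero of $V$ in $S$. At such a point $\d h=2\mu\,
\del\rho$ for a complex number $\mu=\mu_1+i\mu_2$, the \emph{multiplier}, and
$\d g|_S=\mu_1\alpha$. So $S\cap\{g=0\}$ is a smooth hypersurface of $S$, except
possibly at tangencies with $\mu_1=0$. A tangency is \emph{positive} or
\emph{negative} according to the sign of $\mu_1$, and its \emph{value} is the
value of $h$ there.

Fix $R>\max|\varphi|$, and set $K:=[-R,R]$ and $\Sigma_h:=S\cap h^{-1}(K)$. Let
$\ell_\infty$ be the homogeneous function on $\sT M-M$ which agrees near infinity
with the function of Lemma \ref{l:escape}, so that $\hnu\cdot\ell_\infty>0$. Its
zero-set will be a wall separating positive tangencies from negative ones.

\begin{definition}[admissible functions] \label{d:adm}
A function $h\in\cA$ is \emph{admissible} if:
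\begin{itemize}
\item[1)] $h$ and $h_0$ have the same $1$--jets along $\Gamma$, $h(M)\subset
(-R,R)$, and the only critical points of $h$ in $h^{-1}(K)$ are the points of
$\Gamma$, which are nondegenerate;
\item[2)] every tangency in $\Sigma_h$ satisfies $\mu_1\ell_\infty>0$, and also
$\pm\mu_1>0$ if its value is $\pm R$;
\item[3)] $V\cdot\ell_\infty>0$ on $\Sigma_h\cap\{\ell_\infty=0\}$.
\end{itemize}
It is \emph{generic} if, in addition, every tangency in $\Sigma_h$ has its value
in $(-R,R)$, satisfies $|\mu_2|<|\mu_1|$, and is a nondegenerate zero of the
vector field $V$ on $S\cap\{g=0\}$. There are then finitely many tangencies in
$\Sigma_h$.
\end{definition}

For $\eps>0$, let $\tau_\eps(u+iv):=u^2/R^2+v^2/\eps^2$ and $D_\eps:=\{\tau_\eps
<1\}$.

\begin{lemma}[thin tubes] \label{l:thin}
For $r$ small enough:
\begin{itemize}
\item[a)] $h_0$ is admissible and generic, $|f_0|<R$ on $X$, and $h_0$ has no
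critical point in $X-\Gamma$;
\item[b)] for every $\eps>0$, $Z\cdot(\tau_\eps\circ h_0)>0$ at each tangency of
$h_0$ whose value lies in $\del D_\eps$;
\item[c)] all convex combinations of $\dc\rho$ and $2\lambda$ make $X$ a
Liouville domain.
\end{itemize}
\end{lemma}

\begin{proof}
The assertions on $|f_0|$ and on the critical points of $h_0$ are clear. Identify
$X$ with the unit disk bundle by a dilation. As $r\to0$, we have the $C^\infty$
limits $\dc\rho/r\to2\lambda$ and $g_0/r\to g_\nu:=\prg{p,\nu(q)}$, and these are
equalities near $\Gamma$. This proves c).

Let $\cnu=\hnu-\upsilon Z$ be the projection of $\hnu$ to the unit sphere bundle.
By \eqref{e:V}, $V|_S$ converges to a vector field which equals $2\cnu$ along
$\{g_\nu=0\}$. Where $\ell_\infty=0$ we have $\cnu\cdot\ell_\infty=\hnu\cdot
\ell_\infty>0$, which gives condition 3 for small $r$. Since $\cnu$ vanishes only
over $\Gamma$, there is a $c>0$ such that all tangencies outside fixed small
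charts about $\Gamma$ satisfy $|g_0|\ge cr$.

In these charts, $V=2\cnu$ on $\{g_0=0\}$ and $\hnu=2\sum c_j(q_j\del_{q_j}-p_j
\del_{p_j})$. So the tangencies with real values are the points $z=\pm ire_j$,
where $(e_j)$ is the standard basis. At such a point the linearization of $\cnu$
on $S$ has the nonzero eigenvalues $2c_k$ (for all $k$) and $2(c_j-c_k)$ (for
$k\ne j$). The multiplier is $\mu=-c_j=\upsilon/2$, so $2\mu\ell_\infty=\hnu\cdot
\ell_\infty>0$. This proves a).

For b), note that $Z\cdot f_0=O(r)$ and $Z\cdot g_0=g_0+O(r^2)$ on $X$, and that
$Z\cdot g_0=g_0$ in the charts. Hence $g_0\,(Z\cdot g_0)\ge g_0^2/2$ at every
tangency. If its value lies in $\del D_\eps$, we obtain, uniformly in $\eps$,
\[ Z\cdot(\tau_\eps\circ h_0)\ge g_0^2/\eps^2-O(r)=1-f_0^2/R^2-O(r)>0.
   \qedhere \]
\end{proof}

We fix such an $r$ once and for all.

\section{Peak functions along unstable disks} \label{s:peak}

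Throughout this section, $h=f+ig$ is admissible and generic and has a positive
tangency in $\Sigma_h$. We choose one, $x_0$, whose value is the largest, and we
denote its multiplier by $\mu$. By compactness, there is an $R'>R$ such that no
tangency has its value in $[R,R']$ and condition 3 holds over $[-R,R']$. We
consider the flow of $V$ on the hypersurface $\Sigma':=S\cap h^{-1}((-R,R'))$.

Choose holomorphic coordinates $(v,w)\in\C^{n-1}\times\C$ centered at $x_0$ such
that
\[ \rho=-\re w+|v|^2+O_3,\qquad h=h(x_0)-\mu w+\sum b_jv_j^2+O_3. \]
Here $v$ has weight $1$, $w$ has weight $2$, and $O_j$ denotes terms of weight at
least $j$; the quadratic form in $h$ has been diagonalized by a unitary change of
$v$. The bundle $\xi$ is spanned by fields $L_j=\del_{v_j}+(2\bar v_j+O_2)\del_w$,
so the components of $V$ in this frame are $2(\bar b_j\bar v_j-\bar\mu v_j)+O_2$.

The linearization of $V$ on $\rT_{x_0}\Sigma'=\{w=0\}$ thus splits into real
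$2\times2$ blocks, of trace $-4\mu_1<0$ and determinant $4(|\mu|^2-|b_j|^2)\ne0$.
Hence $x_0$ is hyperbolic, with one unstable direction in each block where
$|b_j|>|\mu|$. Order the coordinates so that these are the first $k$ blocks, and
rotate each of them so that the unstable direction is the real axis. Then
$b_j=\mu+r_j$ with $r_j>0$ for $j\le k$, and $b_j=\mu\gamma_j$ with $|\gamma_j|<1$
for $j>k$. Therefore
\begin{equation} \label{e:nf}
\begin{gathered}
h=h(x_0)+Q-\mu\psi_0+O_3,\\
Q:=\sum_{j\le k}r_jv_j^2,\qquad
\psi_0:=w-\sum_{j\le k}v_j^2-\sum_{j>k}\gamma_jv_j^2.
\end{gathered}
\end{equation}

\begin{lemma}[the unstable disk] \label{l:disk}
The unstable manifold $\Lambda_0$ of $x_0$ in $\Sigma'$ is embedded, tangent to
$\xi$, and contained in $\{\ell_\infty>0\}$. The function $f\colon\Lambda_0\to
[f(x_0),R')$ is proper.
\end{lemma}

\begin{proof}
By conditions 2 and 3, the orbits issuing from $x_0$ stay in $\{\ell_\infty>0\}$.
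So they cannot converge to a negative tangency. Nor can they converge to a
positive one, by the choice of $x_0$. They therefore cross every level of $f$
between $f(x_0)$ and $R'$, transversely. This gives properness and embeddedness.

By \eqref{e:V}, $V\hook\d\alpha=4\,\d g+\kappa\alpha$ on $S$ for a smooth function
$\kappa$, and $\kappa(x_0)=-4\mu_1<0$. So on $\Sigma'$ the Lie derivative of
$\alpha$ along $V$ is $\kappa\alpha$. A vector tangent to $\Lambda_0$ tends to $0$
under the backward flow, whereas the value of $\alpha$ on it is multiplied by a
factor tending to infinity. Hence this value is $0$.
\end{proof}

The disks $\Lambda_0$ and $\iota(\Lambda_0)$ are the unstable manifolds of two
distinct points, so they are disjoint. Their union $\Lambda$ is isotropic for
$\d\dc\rho$, and in particular totally real.

\begin{lemma}[peak function] \label{l:peak}
There is an almost holomorphic function $\psi=\psi_1+i\psi_2$ near $\Lambda$,
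with $\psi\circ\iota=\bar\psi$, such that:
\begin{itemize}
\item[a)] $\psi=0$ and $\d\psi=-2\del\rho$ along $\Lambda$;
\item[b)] the function $G:=\rho+\psi_1$, which vanishes along $\Lambda$ together
with its differential, has a positive definite Hessian in the directions normal
to $\Lambda$;
\item[c)] $\psi=\psi_0+O_3$ at $x_0$.
\end{itemize}
\end{lemma}

\begin{proof}
By symmetry it suffices to work along $\Lambda_0$. Near a point $x\in\Lambda_0$,
extend a parametrization of $\Lambda_0$ by (A) and add linear transverse
directions. This gives almost holomorphic coordinates $(z',z'')\in\C^k\times
\C^{n-k}$ in which $\Lambda_0=\R^k\times\{0\}$. As $\Lambda_0$ is isotropic, we
can take them orthonormal at $x$ for the Levi form. Since $\del\rho$ kills
$\rT\Lambda_0$, we have $-2\del\rho=\sum_{j>k}a_j\,\d z_j$ along $\Lambda_0$.
Extend the $a_j$ to almost holomorphic functions of $z'$ and set
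\[ \psi:=\sum_{j>k}a_j(z')\,z_j+B(z''), \]
where $B$ is a complex quadratic form. Then a) holds.

The quadratic part of $G$ at $x$ is $|z|^2$ plus the real part of a complex
quadratic form, and it has $\R^k$ in its kernel. This forces it to be
\[ 2\,|\im z'|^2+|z''|^2+\re B'(z''), \]
where the complex quadratic form $B'$ can be prescribed freely through the choice
of $B$. Taking $B'=0$ gives b) near $x$. For $x=x_0$, we choose the coordinates
so that $\d z_j=\d v_j$ on $\xi_{x_0}$ for $j<n$, and we take $B'=-\sum_{k<j<n}
\gamma_jz_j^2$ instead. Then b) still holds. So does c), because the part of
weight $2$ of $\psi$ is $w$ plus a complex quadratic form in $v$, and this form
is determined by the Hessian of $G$ on $\xi_{x_0}$.

Now glue these local functions, using almost holomorphic extensions, with sum
$1$, of a partition of unity on $\Lambda_0$ in which only the last function is
used near $x_0$. Any two local functions have the same $1$--jet along
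$\Lambda_0$. So the Hessian of the resulting $G$ along $\Lambda_0$ is a convex
combination of the local Hessians.
\end{proof}

Near $\Lambda$, define a section $Y$ of $\xi$ and a function $\Theta$ by
\[ \del\psi(v)=\prg{v,Y}\quad\text{for all $v\in\xi$},\qquad
   \Theta:=\d h(Y)-4ig. \]

\begin{lemma}[estimates near the disk] \label{l:est}
At points of $X$ near any compact part of $\Lambda$:
\begin{itemize}
\item[a)] $\psi_1\ge c\operatorname{dist}(\cdot,\Lambda)^2$ and
$|\Theta|\le C|\psi|$;
\item[b)] $\psi_1\le C(|Y|^2+\psi_2^2)$ on $S$.
\end{itemize}
Moreover, at points of $X$ tending to $x_0$,
\begin{equation} \label{e:fine}
\begin{aligned}
\re\Theta&\le-\mu_1|Y|^2+o(|\psi|),\\
\im\Theta&=4\mu_1\psi_2+\mu_2\,(4\psi_1-|Y|^2)+o(|\psi|),\\
|Y|^2&\le8\psi_1+o(|\psi|).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Along $\Lambda$ we have $\xi=\Ker\d\rho\cap\Ker\d\psi_2$. Take local real
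coordinates $(s,t,\rho,\psi_2)$, with $s$ and $t$ vector valued, in which
$\Lambda=\{t=0,\ \rho=\psi_2=0\}$. Since $\psi_1=G-\rho$ and $\rho\le0$ on $X$,
the first inequality of a) holds, and $|\psi|$ is comparable on $X$ to
$|\rho|+|\psi_2|+|t|^2$.

For $v\in\xi$, we have $\re\prg{v,Y}=\d G(v)$ up to a term vanishing to infinite
order along $\Lambda$. So $Y$ vanishes on $\Lambda$, and its derivative in the
$t$--directions is injective by Lemma \ref{l:peak}-b. Hence $|t|\le C(|Y|+
|\psi_2|)$ on $S$, and b) follows.

Let $\cI$ be the set of smooth functions which vanish on $\Lambda$ and whose
differential vanishes on $\xi|_\Lambda$. It contains $\psi$, $G$ and $|Y|^2$.
Each of its elements can be written $e_1\rho+e_2\psi_2+e_3(t,t)$ with smooth
coefficients $e_j$, and so is $O(|\psi|)$ on $X$. We show that $\Theta\in\cI$.
Let $v$ be a section of $\xi$. The function $v\cdot\psi$ vanishes on $\Lambda$
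and $V$ is tangent to $\Lambda$. Thus, at the points of $\Lambda$,
\[ v\cdot(V\cdot\psi)=\d\psi([v,V])=-i\,\dc\rho([v,V])
   =i\,\d\dc\rho(v,V)=-4i\,\d g(v), \]
by \eqref{e:V}. Since $g$ and $V\cdot\psi$ vanish on $\Lambda$, this shows that
$\del\psi(V)+4ig\in\cI$. But $\d h(Y)=\prg{Y,V}$ is the conjugate of
$\del\psi(V)$. So $\Theta\in\cI$, and a) is proved.

At $x_0$, the coordinates $s,t$ have weight $1$ and $\rho,\psi_2$ have weight
$2$. The part of weight $2$ of an element of $\cI$ is obtained by freezing the
$e_j$ at $x_0$, which makes an error $o(|\psi|)$. It therefore suffices to check
\eqref{e:fine} on the parts of weight $2$, with $G$ in place of $\psi_1\ge G$ in
the last line. Put $y_j:=\im v_j$. Modulo $O_2$, the components of $Y$ are the
conjugates of the $L_j\psi_0$, namely $4iy_j$ for $j\le k$ and $2(v_j-\bar\gamma_j
\bar v_j)$ for $j>k$. Modulo $O_3$, it follows that
\[ |Y|^2=16\sum_{j\le k}y_j^2+4\sum_{j>k}|\bar v_j-\gamma_jv_j|^2
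   \le16\sum_{j\le k}y_j^2+8\sum_{j>k}\bigl(|v_j|^2-\re\gamma_jv_j^2\bigr)=8G. \]
Also modulo $O_3$, we have $\d Q(Y)=4i\im Q-8\sum r_jy_j^2$, so \eqref{e:nf}
gives
\[ \Theta=-8\sum_{j\le k}r_jy_j^2-\mu|Y|^2+4i\im(\mu\psi). \]
Taking real and imaginary parts completes the proof.
\end{proof}

\section{Holomorphic rearrangement of tangencies}

\begin{proposition}[rearrangement] \label{p:move}
There is a smooth path $h_t\in\cA$, $t\in[0,1]$, of admissible functions, which
starts at $h_0$ and ends at a function $h_1$ having no tangency with value in
$K$.
\end{proposition}

\begin{proof}
Let $h$ be admissible and generic, with at least one tangency in $\Sigma_h$. It
suffices to join $h$, by a segment of admissible functions, to a generic one with
fewer such tangencies. Changing the signs of $h$, $h_0$ and $\ell_\infty$ if
necessary, we may assume that one of the tangencies is positive, and we use the
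notation of Section \ref{s:peak}.

\smallskip\noindent\emph{The perturbation.}
By (A), choose an almost holomorphic function $\beta$, with $\beta\circ\iota=
\bar\beta$, which is non-negative on $\Lambda$ and equal to $1$ in a neighborhood
of $\Lambda\cap\{f\le R\}$. We take it supported in a thin compact neighborhood
of a compact part of $\Lambda$, on which Lemma \ref{l:est}-a applies. For
$0<\eta\le1$, put $P_\eta:=\beta/(\eta+\psi)$ on $X$.

Let $d$ be the distance to $\Lambda$. On $X\cap\supp\beta$ we have $|\eta+\psi|
\ge\eta+cd^2$, while $\dbar\beta$ and $\dbar\psi$ vanish to infinite order along
$\Lambda$. So the forms $\dbar P_\eta$ are bounded in $C^\infty(X)$. By (B),
there are functions $u_\eta$, bounded in $C^\infty(X)$, such that $P_\eta-u_\eta$
is holomorphic. By symmetrizing, and then adding a bounded combination of fixed
interpolating functions of $\cA$, we arrange that $P_\eta-u_\eta$ belongs to
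$\cA$ and has zero $1$--jet along $\Gamma$. We consider the segment
\[ h^\sigma:=h+\sigma\,(P_\eta-u_\eta),\qquad 0\le\sigma\le2R\eta. \]
As $\eta\to0$, these functions converge to $h$ in $C^\infty$ on compact sets
disjoint from $\Lambda':=\Lambda\cap\supp\beta$. Moreover $\beta$ differs from a
non-negative function by $O(d)$, so $\re P_\eta\ge-Cd/(\eta+cd^2)\ge-C'
\eta^{-1/2}$. Hence
\begin{equation} \label{e:up}
\re h^\sigma\ge f-O(\sqrt\eta)\quad\text{on $X$.}
\end{equation}

Choose a neighborhood $U$ of $\Lambda'$ in $X$ whose closure $\bar U$ lies in
$\{\ell_\infty>0\}\subset\sT M-M$ and contains no tangency of $\Sigma_h$ other
than $x_0$ and $\iota(x_0)$.

\begin{claim}
For $\eta$ small enough and all $\sigma\in[0,2R\eta]$, the set $\bar U\cap
(h^\sigma)^{-1}(K)$ contains no critical point of $h^\sigma$, and every tangency
of $h^\sigma$ in this set is positive with value $>-R$. For $\sigma=2R\eta$, it
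contains no tangency.
\end{claim}

The Claim finishes the proof. Indeed, on $X-U$ the functions $h^\sigma$ are
$C^2$--close to $h$, so the conditions of Definition \ref{d:adm} persist there,
genericity included, and the number of tangencies over $K$ is unchanged. Thus
every $h^\sigma$ is admissible, and $h^{2R\eta}$ is generic with two tangencies
fewer than $h$.

\smallskip\noindent\emph{Proof of the Claim.}
Suppose it fails. Then there are sequences $\eta\to0$, $\sigma\in[0,2R\eta]$ and
$x\in\bar U$, whose index we omit, such that $h^\sigma(x)\in K$ and $x$ is a
critical point or a tangency of $h^\sigma$ violating the Claim. Passing to a
subsequence, $x\to x_\infty$. If $x_\infty$ were not in $\Lambda'$, it would be a
critical point or a tangency of $h$ over $K$, contrary to the choice of $U$. So
$x_\infty\in\Lambda'$. By \eqref{e:up} we have $f(x_\infty)\le R$, and hence
$\beta=1$ near $x_\infty$. At the point $x$, write
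\[ \eta+\psi=\delta e^{i\theta},\qquad|\theta|<\pi/2,\qquad I:=\sigma/\delta^2. \]
Then $\delta\to0$ and $|\psi|\le\delta$. Since $h^\sigma$ is holomorphic,
\begin{equation} \label{e:dh}
\d h^\sigma=\d h-Ie^{-2i\theta}\,\del\psi+O(\sigma),\qquad
\im h^\sigma=g-I\psi_2+O(\sigma).
\end{equation}
At $x$, both $\d h^\sigma(Y)$ and $\im h^\sigma$ vanish. Substituting $\d h(Y)=
4ig+\Theta$ and separating imaginary and real parts, we get
\begin{align}
4I\psi_2+I\,|Y|^2\sin2\theta+\im\Theta&=O(I\delta^2), \label{e:im}\\
I\,|Y|^2\cos2\theta-\re\Theta&=O(I\delta^2). \label{e:re}
\end{align}
The essential point is that \emph{$\psi_2$ and $\sin2\theta$ have the same sign},
so the first two terms of \eqref{e:im} cannot cancel. We may assume that $I$
either tends to infinity or is bounded.

\emph{Case 1: $I\to\infty$.} Divide \eqref{e:im} and \eqref{e:re} by $I$ and use
$\Theta=O(\delta)$. The first equation gives $\psi_2=o(\delta)$, that is,
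$\theta\to0$. The second then gives $|Y|^2=o(\delta)$. By \eqref{e:dh} and Lemma
\ref{l:peak}-a,
\[ \d h^\sigma=I\,\bigl(2\del\rho+o(1)\bigr). \]

\emph{Case 2: $I$ is bounded.} Since $\del\psi$ vanishes on $\xi$ along
$\Lambda$, equation \eqref{e:dh} shows that $x_\infty$ is a tangency of $h$. By
symmetry we may assume that $x_\infty=x_0$, so \eqref{e:fine} applies. Its last
line gives $\bigl|4\psi_1-|Y|^2\bigr|\le4\psi_1+o(\delta)$, and so \eqref{e:im}
yields
\begin{equation} \label{e:angle}
(I+\mu_1)\,|\psi_2|\le|\mu_2|\,\psi_1+o(\delta).
\end{equation}
Thus $\mu_1|\sin\theta|\le|\mu_2|\cos\theta+o(1)$. As $|\mu_2|<\mu_1$, we
eventually have $\cos2\theta\ge0$. Then \eqref{e:re} and the first line of
\eqref{e:fine} give $|Y|^2=o(\delta)$. Finally,
\[ \d h^\sigma=2\,(\mu+Ie^{-2i\theta})\,\del\rho+o(1),\qquad
   \re(\mu+Ie^{-2i\theta})\ge\mu_1>0. \]

In both cases, therefore, $x$ is eventually not a critical point. So it lies in
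$S$ and is a positive tangency. By Lemma \ref{l:est}-b, $\psi_1=o(\delta)$. We
also have $\psi_2=o(\delta)$, which in Case 2 now follows from \eqref{e:angle}.
Hence $\psi=o(\eta)$, and
\[ h^\sigma(x)=f(x_\infty)+\sigma/\eta+o(1),\qquad f(x_\infty)\ge f(x_0)>-R. \]
This value is eventually greater than $-R$, and it is greater than $R$ when
$\sigma=2R\eta$. So $x$ does not violate the Claim, a contradiction.
\end{proof}

\section{From the tube to the cotangent bundle} \label{s:end}

Let $h_t$ be the path of Proposition \ref{p:move}. For $t\in[0,1]$ and $\eps>0$,
set
\[ W_{t,\eps}:=\{\rho<0\}\cap h_t^{-1}(D_\eps),\qquad
   \phi_{t,\eps}:=-\log(-\rho)-\log(1-\tau_\eps\circ h_t). \]
The open set $W_{t,\eps}$ contains $M$, and $\phi_{t,\eps}$ is an
$\iota$--invariant, exhausting, strictly plurisubharmonic function on it. Call
$(t,\eps)$ \emph{good} if $h_t$ has no critical point over $\del D_\eps$, and if
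$\d\rho$ is not a negative multiple of $\d(\tau_\eps\circ h_t)$ at any point of
$S\cap h_t^{-1}(\del D_\eps)$.

\begin{lemma}[good parameters] \label{l:good}
Every pair $(0,\eps)$ is good. There is an $\eps_0>0$ such that $(t,\eps_0)$ is
good for all $t$, and such that over $\bar D_{\eps_0}$ the function $h_1$ has no
tangency and no critical point outside $\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $\d\rho$ is a negative multiple of $\d(\tau_\eps\circ h_t)$ at
$x\in S$. Taking complex linear parts, we see that $x$ is a tangency whose
multiplier is a negative multiple of the gradient $\mathbf n\in\C$ of $\tau_\eps$
at $h_t(x)$. The first assertion thus follows from Lemma \ref{l:thin}, since
$Z\cdot\rho>0$.

Suppose that such points exist over $\del D_\eps$ for a sequence $(t,\eps)$ with
$\eps\to0$. A subsequence converges to a tangency over $K$ of an admissible
function, which has $\mu_1\ne0$. So the limit $-\mu/|\mu|$ of $\mathbf n/
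|\mathbf n|$ has a nonzero real part. For ellipses flattening to $K$, this forces
the value of the tangency to be $\pm R$ with $\pm\mu_1<0$, against condition 2 of
Definition \ref{d:adm}. The remaining assertions follow by compactness from
condition 1 and Proposition \ref{p:move}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:holo}]
Write $h$, $D$, $W$ and $\phi$ for the objects with parameters $(1,\eps_0)$.

\smallskip\noindent\emph{The metrics.}
By condition 1 of Definition \ref{d:adm} and (D), there is a diffeomorphism
$\vartheta$ of $M$ with $h\circ\vartheta=\varphi$. Let $m$ be the image under
$\vartheta$ of the metric given in the theorem. Choose a function $B$, quadratic
on the cotangent fibers, such that $\d\dc(\phi+B)(\cdot,J\cdot)$ induces $m$ on
$M$. The form $\d\dc(\phi+B)$ vanishes on $\rT M$ by symmetry, so it is positive
along $M$. For a slow cut-off $\chi$,
\[ \d\dc\bigl(\phi+\chi(|p|)B\bigr)=(1-\chi)\,\d\dc\phi+\chi\,\d\dc(\phi+B)+o(1) \]
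as the parameter of the cut-off tends to $0$. So we may assume that $\phi':=\phi+
\chi(|p|)B$ is strictly plurisubharmonic. Its K\"ahler metric induces $m$ on $M$,
and $\phi'=\phi$ outside a compact subset of $W$.

Each of the two summands $\phi_j$ of $\phi$ satisfies $\d\dc\phi_j\ge\d\phi_j
\wedge\dc\phi_j$. Hence $|\d\phi'|$ is bounded for this K\"ahler metric. Since
$\phi'$ is exhausting, the metric is complete. So are the gradient flows of
$\phi'$ on $W$ and on the fibers of $h$, in the sense that they do not escape to
infinity. These are the Liouville flows of $\dc\phi'$ and of its restrictions.

\smallskip\noindent\emph{The total space.}
Choose $\eps_1$ so large that $h_0(X)\subset D_{\eps_1}$. Follow the path of good
parameters from $(1,\eps_0)$ to $(0,\eps_0)$ and then to $(0,\eps_1)$. Along it,
\[ \d\phi_{t,\eps}=\frac{\d\rho}{-\rho}
   +\frac{\d(\tau_\eps\circ h_t)}{1-\tau_\eps\circ h_t}. \]
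If critical points of these functions accumulated on the frontier of the sets
$W_{t,\eps}$, then normalizing the two positive coefficients and passing to the
limit would contradict either goodness or the regularity of $\rho$ along $S$. So
for $C$ large, $\phi_{t,\eps}$ has no critical value $\ge C$, and the sets
$\{\phi_{t,\eps}\le C\}$ with the forms $\dc\phi_{t,\eps}$ are a smooth family of
Liouville domains.

At the parameter $(0,\eps_1)$, the second summand of $\phi_{0,\eps_1}$ is smooth
on all of $X$, and we can scale it down to $0$, increasing $C$ beforehand if
necessary. We then interpolate linearly from $-\log(-\rho)$ to $\rho$, enlarge
the domain to $X$, and pass to the form $\lambda$ by Lemma \ref{l:thin}-c. At the
other end, we interpolate linearly from $\phi$ to $\phi'$. All these domains are
$\iota$--invariant with fixed locus $M$, and $\iota$ reverses all the forms.

By completeness of the Liouville flow, $(W,\dc\phi')$ is the completion of
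$\{\phi'\le C\}$. Fact (C) thus gives an equivariant diffeomorphism $\Psi\colon
\sT M\to W$ such that $\Psi^*\dc\phi'-\lambda$ is the differential of a compactly
supported function. It restricts to a diffeomorphism of the fixed locus $M$.
Composing with a cotangent lift, we arrange that $\Psi|_M=\vartheta$. We now pull
back the complex structure, $\phi'$ and $h$ by $\Psi$. Then $h$ extends
$\varphi$, the K\"ahler form is $\omega$, and the induced metric on $M$ is the
given one.

The Hamiltonian field of $\im h$ is the gradient of $\re h$. By symmetry it is
tangent to $M$, where it therefore equals $\nabla\varphi$. Since $\im h$ is odd
in $p$, this gives $\im h=\prg{p,\nabla\varphi}+O(|p|^3)$.

\smallskip\noindent\emph{The fibration.}
It remains to check the axioms, which we do on $W$. Axiom 1 is the holomorphic
Morse lemma, and the fibers are complex, hence symplectic. By Lemma \ref{l:good},
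$\d h$ and $\del\rho$ are linearly independent near the compact set $S\cap
h^{-1}(\bar D)$. So the functions $\phi'|_{F_w}$, which equal $-\log(-\rho)$ plus
a constant there, have no critical points near $S$. This gives axiom 4, and axiom
3 with $W_j=\{\phi'\le j\}$.

Finally we show that the connection is complete. The second summand of $\phi$ is
pulled back from $D$. So near $S$, a vector $v$ is horizontal if and only if
\begin{equation} \label{e:hor}
|\rho|\,\prg{v,v'}+\del\rho(v)\,\overline{\del\rho(v')}=0
\quad\text{for all $v'\in\Ker\d h$.}
\end{equation}
Let $v$ be horizontal with $|\d h(v)|=1$, and measure lengths with the Levi form
of $\rho$. By the independence of $\d h$ and $\del\rho$, there are uniformly
bounded vectors $v_0$ and $N$ such that
\[ \d h(v_0)=\d h(v),\quad\del\rho(v_0)=0,\qquad\d h(N)=0,\quad\del\rho(N)=1. \]
Taking $v'=v-v_0$ in \eqref{e:hor} gives $\re\prg{v,v-v_0}\le0$, so $|v|\le|v_0|$.
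Taking $v'=N$ then gives $|\del\rho(v)|\le C|\rho|$. Thus $\log|\rho|$ stays
bounded along every horizontal lift of a path of finite length.
\end{proof}

\section{The size of the base}

To prove Theorem \ref{t:plane}, we show that the monodromy at infinity would have
to be hyperbolic on a symplectic plane of the first homology of the fiber, and
that the Stein condition forbids this. Homology has real coefficients. For an
open Riemann surface $F$ and $\gamma\in H_1(F)$, let $N(F,\gamma)$ be the infimum
of the squared $L^2$ norms of the compactly supported closed $1$--forms which are
Poincar\'e dual to $\gamma$. The Cauchy--Schwarz inequality gives
\begin{equation} \label{e:CS}
N(F,\gamma)\,N(F,\gamma')\ge(\gamma\cdot\gamma')^2.
\end{equation}

\begin{lemma}[variation of harmonic modules, cf.\ \cite{BY}] \label{l:module}
Let $h$ be a Stein Lefschetz fibration with $n=2$. Over a disk of regular values,
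let $\gamma\in H_1(F_w)$ be a locally constant class which has a nonzero
intersection number with some other class. Then $w\mapsto1/N(F_w,\gamma)$ is a
finite, positive, superharmonic function.
\end{lemma}

\begin{proof}
The function is finite and positive by \eqref{e:CS}. We work over a relatively
compact subdisk. By axiom 4, for $c$ large the set $\Omega:=\{\phi\le c\}$ is a
smooth bundle of compact bordered surfaces $F_w^c$, and $F_w$ is obtained from
$F_w^c$ by adding a collar. The numbers $N(w):=N(\operatorname{int}F_w^c,\gamma)$
decrease to $N(F_w,\gamma)$ as $c\to\infty$. So it suffices to prove that $1/N$
is superharmonic.

Take a closed $1$--form on $\Omega$ which vanishes near $\del\Omega=\{\phi=c\}$
and is dual to $\gamma$ on each fiber. By solving a Dirichlet problem on each
fiber, correct it by the differential of a smooth function vanishing on
$\del\Omega$, so as to make it harmonic on the fibers. Write the result locally
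as $\d v$. Then $v$ is locally constant on $\del\Omega$, and in local holomorphic
coordinates $(z,w)$ with $h=w$ and $z=x+iy$, we have $v_{z\bar z}=0$. By the
Dirichlet principle,
\[ N=\int_{F_w^c}\d v\wedge\dc v=4\int_{F_w^c}|v_z|^2\,\d x\,\d y. \]
Along $\del\Omega$ we have $\d v=\kappa\,\d\phi$ and $\dc v=\kappa\,\dc\phi$ for
some function $\kappa$. Therefore, as currents,
\[ \d\dc\bigl(1_\Omega\,\d v\wedge\dc v\bigr)
   =-1_\Omega\,(\d\dc v)^2+\kappa^2\,[\del\Omega]\wedge\dc\phi\wedge\d\dc\phi, \]
and the last term is non-negative. Since $v_{z\bar z}=0$, the form $-(\d\dc v)^2$
is $32\,|v_{z\bar w}|^2$ times the Euclidean volume form. Pushing forward by $h$,
we obtain
\[ N_{w\bar w}\ge8\int_{F_w^c}|v_{z\bar w}|^2\,\d x\,\d y. \]
On the other hand, $v_z\,\d z$ and $v_{z\bar w}\,\d z$ are well-defined
holomorphic forms on each fiber, and the period over $\gamma$ of a closed form is
the integral of its wedge product with $\d v$ on the left. So the first form has
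period $iN/2$. Differentiating with respect to $\bar w$ gives
\[ N_{\bar w}=-2i\int_\gamma v_{z\bar w}\,\d z
   =4\int_{F_w^c}v_{\bar z}\,v_{z\bar w}\,\d x\,\d y. \]
By the Cauchy--Schwarz inequality, $2\,|N_{\bar w}|^2\le N\,N_{w\bar w}$. This
says that $(1/N)_{w\bar w}\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plane}]
Suppose that such a fibration $h$ exists, and let $k\ge2$ be the genus of $M$.
Translating, we may assume that the $2k$ saddles have value $0$. Take $u>0$
small, set $F:=F_{-u}$, and orient the level sets of $\varphi$ as boundaries of
sublevel sets.

The classes $A\in H_1(F)$ of $\{\varphi=-u\}$ and $B\in H_1(F_u)$ of $\{\varphi=
u\}$ are the vanishing cycles of the minimum and of the maximum, for paths along
the real axis. Let $Z_1,\dots,Z_{2k}\subset F$ be the vanishing cycles of the
saddles, which are disjoint. Near a saddle, $h=z_1z_2$ in coordinates which are
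real on $M$, and $Z_j=\{|z_1|=\sqrt u\}$. Thus $\iota_*Z_j=-Z_j$. Moreover, $Z_j$
meets $\{\varphi=-u\}$ transversely in two points. These are exchanged by
$z\mapsto-z$, which preserves all orientations, so $A\cdot Z_j=\pm2$.

Choose the sign of the intersection form so that the Picard--Lefschetz formula
for a vanishing cycle $C$ reads $T_Cx=x+(x\cdot C)\,C$. Define an isometry $H$ of
$H_1(F)$ and a class $A'$ by
\[ Hx:=x+\tfrac12\sum_j(x\cdot Z_j)\,Z_j,\qquad A':=HA-A. \]
Then $H^2$ is the monodromy about $0$, and we have $HA'=A'$ and $A\cdot A'=4k$.

Let $B_+,B_-\in H_1(F)$ be the transports of $B$ along the upper and lower halves
of the circle $|w|=u$, so that $B_+=H^2B_-$ and $B_-=\iota_*B_+$. The classes $A$
and $B$ are homologous over the disk $|w|\le u$, through a piece of $M$. So
$B_+-A$ is a combination of the $Z_j$, and applying $\iota_*$ gives $B_++B_-=2A$.
Also $B_+-B_-=H^2B_--B_-=2A'$. Therefore $B_+=HA$, and the monodromy along a
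large circle is conjugate to
\[ T_A\,T_{B_+}\,H^2=T_A\,(HT_AH^{-1})\,H^2=(T_AH)^2. \]
The map $T_AH$ sends $A$ to $(1-4k)A+A'$ and $A'$ to $A'-4kA$. On the plane
spanned by $A$ and $A'$, it has determinant $1$ and trace $2-4k<-2$. So the
monodromy at infinity has real eigenvectors $\gamma$ and $\gamma'$ with
$\gamma\cdot\gamma'\ne0$, and with eigenvalues $\kappa>1$ and $1/\kappa$.

Identify the universal cover of the exterior of a large disk with the upper
half-plane, the deck group being generated by $\zeta\mapsto\zeta+1$. By Lemma
\ref{l:module}, the class $\gamma$ defines a positive superharmonic function
$\mathsf m=1/N$ on this half-plane, and $\mathsf m(\zeta+1)=\kappa^{\pm2}\,
\mathsf m(\zeta)$. Thus $\mathsf m(i+j)$ decays exponentially as the integer $j$
tends to one of $\pm\infty$. But by the minimum principle, $\mathsf m$ dominates
a positive multiple of the Green function with pole $i$, outside a small disk
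about $i$. This gives $\mathsf m(i+j)\ge c/j^2$ for $j\ne0$, a contradiction.
\end{proof}

\end{document}
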